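\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZD}{\mathbb{Z}^d}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\mi}{{\vec{i}}}
\newcommand{\mv}{{\vec{v}}}
\newcommand{\mw}{{\vec{w}}}
\newcommand{\Prob}{\mathit{Prob}}
\newcommand{\Ext}{\mathit{Ext}}
\newcommand{\cost}{\mathit{cost}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of almost Borel universality for compact $\ZD$-systems with a flexible marker sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

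\begin{abstract}
Chandgotia and Meyerovitch proved that a compact $\ZD$-system with a flexible marker sequence $\C$ contains, up to a null set, a Borel copy of every free Borel $\ZD$-system of entropy below $h(\C)$. We give a short and self-contained proof. The source is coded once, by a finite labelling of the base of a Rokhlin tower, and a single shadowing construction carries this labelling into the target. The argument uses neither approximate embeddings nor the Shannon--McMillan theorem.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper gives a short proof of the universality theorem of Chandgotia and Meyerovitch \cite{CM}, an extension of Krieger's generator theorem to $\ZD$-actions with a weak form of specification.

A \emph{topological $\ZD$ dynamical system} $(X,S)$ is an action of $\ZD$ by homeomorphisms of a compact metric space. A \emph{Borel $\ZD$ dynamical system} $\Y=(Y,T)$ is an action by Borel automorphisms of a standard Borel space. It is \emph{free} if all stabilizers are trivial, and its \emph{entropy} $h(\Y)$ is the supremum of the entropies of its invariant probability measures. A Borel subset of $Y$ is \emph{full} if all these measures give it measure one, and \emph{null} if its complement is full. The system $\Y$ \emph{almost Borel embeds} in $(X,S)$ if some full invariant Borel subset of $Y$ has an injective equivariant Borel map into $X$.

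Here is the result we prove.

\begin{thm}[{\cite[Theorem 1.1]{CM}}]\label{thm:main}
Suppose that $\C=(C_n)_{n=1}^\infty$ is a flexible marker sequence for a topological $\ZD$ dynamical system $(X,S)$. If $\Y$ is a free Borel $\ZD$ dynamical system with $h(\Y)<h(\C)$, then $\Y$ almost Borel embeds in $(X,S)$.
\end{thm}

Flexible marker sequences and their entropy $h(\C)\le\infty$ are defined in Section \ref{sec:flexible}. Informally, $C_n$ is a finite stock of orbit segments of size $n$, well spaced short segments from the stock can be shadowed by a long one, and two segments of equal size cannot overlap much. Sequences of full entropy are constructed in \cite{CM} for proper $3$-colorings of $\ZD$, for domino tilings of $\ZZ^2$, and for $\ZZ$-actions with non-uniform specification.

\subsection{A brief survey of earlier work}

Krieger \cite{Kr} showed that a free ergodic transformation can be realized in any full shift of larger entropy. The corresponding statement was proved for hyperbolic toral automorphisms by Lind and Thouvenot \cite{LT}, and for a class of $\ZD$ shifts of finite type by Robinson and \c{S}ahin \cite{RS}. Quas and Soo \cite{QS} proved it for $\ZZ$-actions with non-uniform specification, asymptotic $h$-expansiveness and the small boundary property.

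The problem of treating all invariant measures at once was studied by Kieffer and Rahe \cite{KR}, and Hochman \cite{Ho} proved that mixing shifts of finite type are universal in the almost Borel sense. Burguet \cite{Bu} used Hochman's theorem to obtain almost Borel universality of $\ZZ$-actions with non-uniform specification, without the two extra hypotheses of \cite{QS}. For subshift sources and suitable subshift targets, Chandgotia and Unger \cite{CU} constructed embeddings defined on the whole free part. To our knowledge, the only earlier proof of Theorem \ref{thm:main} in its full generality is the original one, which occupies Sections 3--7 of \cite{CM}.

\subsection{Main idea and outline of the proof}

The proof in \cite{CM} improves an approximate embedding infinitely many times. Each improvement overwrites part of the previous map, and what is lost has to be coded again. This calls for Shannon--McMillan theorems on towers and a calculus of relative covering numbers. A second pass through the construction then makes it Borel in the measure and separates the images of different measures.

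We arrange that nothing is overwritten. The tiles that would be damaged later are deleted from the towers at the outset. This leaves one sequence of nested towers, with bases $Z_1,Z_2,\ldots$, that serves all invariant measures. The proof then splits into two independent halves.
\begin{itemize}
\item \emph{Coding} (Proposition \ref{prop:coding}). There are a labelling $f:Z_1\to C_{n_1}$ and an invariant function $\sigma:Y\to\{0,1\}^{\NN}$ which, together with the towers, determine the points of a full set. This half involves no topology. The codes have variable length, so only expected lengths matter and there are no atypical names to repair.
\item \emph{Shadowing} (Proposition \ref{prop:shadowing}). For \emph{any} such pair $f,\sigma$ there is an equivariant Borel map into $X$ from which the towers, $f$ and $\sigma$ can be read. This half involves no entropy theory of $\Y$.
\end{itemize}
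The one result we quote, beyond the definition of entropy, is the ergodic decomposition.

Most of the individual devices are known, and our contribution is the way they are combined. The hierarchical shadowing, the use of markers, and the reserved box that records the positions of smaller tiles come from \cite[Section 6]{CM}. For $d=1$, Burguet \cite{Bu} also separates a symbolic step, for which he quotes Hochman's theorem, from a shadowing step along a hierarchy of towers. Storing a description of the code next to the coded point is Hochman's idea \cite{Ho}, and it is used in another form in \cite[Section 7]{CM}. Coding finer and finer partitions on higher and higher towers goes back to Rokhlin's generator theorem \cite{Ro}; see also \cite{KS}. The bound on the expected logarithm of a rank is Wyner's \cite{Wy}. Redistributing words of variable length along orbits is Krieger's method \cite{Kr}, and Lemma \ref{lem:storage} is a variant of the greedy form that Seward \cite{Se} gave it for countable groups.

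\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation and constructs Rokhlin towers. Section \ref{sec:coding} contains the coding half. In Section \ref{sec:flexible} we define flexible marker sequences and show that shadowing can be made injective. Section \ref{sec:universality} states the shadowing half, deduces Theorem \ref{thm:main}, and then proves the shadowing half. Section \ref{sec:comments} collects some comments.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Boxes in $\ZD$}

Let $\NN=\{1,2,\ldots\}$ and let $\|\cdot\|$ be the maximum norm. For real $r\ge0$ put $F_r=\{\mi\in\ZD:\|\mi\|\le r\}$, and write $tF_n$ for $F_{tn}$. A set $K\subset\ZD$ is \emph{$F$-spaced} if the translates $\mi+F$, $\mi\in K$, are pairwise disjoint. For $F\subset\ZD$ and $A\subset Y$ we write $T^FA=\bigcup_{\mi\in F}T^{\mi}A$.

\subsection{Invariant measures}

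Throughout, $\Y=(Y,T)$ is a free Borel $\ZD$ dynamical system with at least one invariant probability measure. If there is none, then the empty set is full and Theorem \ref{thm:main} is trivial. Let $\Prob_e(\Y)$ be the set of ergodic invariant probability measures.

\begin{thm}[Ergodic decomposition \cite{Va}; see {\cite[Theorem 3.3]{KM}}]\label{thm:decomposition}
There is a $T$-invariant map $y\mapsto\mu_y$ from $Y$ to $\Prob_e(\Y)$ with the following properties. For each Borel set $A$, the function $y\mapsto\mu_y(A)$ is Borel. Each invariant probability measure $\nu$ satisfies $\nu=\int\mu_y\,d\nu(y)$. If $\nu$ is ergodic, then $\mu_y=\nu$ for $\nu$-almost every $y$.
\end{thm}

From now on $\mu$ always ranges over $\Prob_e(\Y)$. By the theorem, a Borel set is full once it has measure one for every $\mu$. In particular, for Borel $A$,
\begin{equation}\label{eq:saturation}
\mu(A)>0\text{ for every }\mu\quad\Longrightarrow\quad T^{\ZD}A\text{ is full.}
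\end{equation}

\subsection{Partitions, names and entropy}

Fix finite Borel partitions $\PP_0=\{Y\},\PP_1,\PP_2,\ldots$, each refining the previous one, that together separate the points of $Y$. For a finite partition $\PP$, let $\PP(y)$ be the atom containing $y$, and put
$$
\PP^F=\bigvee_{\mi\in F}T^{-\mi}\PP,\qquad
H_\mu(\PP)=-\sum_{P\in\PP}\mu(P)\log\mu(P),\qquad
h_\mu(\PP)=\lim_{n\to\infty}\frac{H_\mu(\PP^{F_n})}{|F_n|}.
$$
By the definition of entropy, $0\le h_\mu(\PP)\le h(\Y)$.

If $g$ is a function on a subset of $Y$, extend it to $Y$ by a new blank symbol, and call $(g(T^{\mi}y))_{\mi\in\ZD}$ the \emph{$g$-name} of $y$. Names with respect to a set or a partition are defined by means of the indicator function or the function $y\mapsto\PP(y)$. Note that the $g$-name includes the name with respect to the domain of $g$. We say that certain data \emph{determine} other data on a set if any two points of the set that share the former also share the latter.

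\subsection{Rokhlin towers}

A Borel set $U$ is the \emph{base of an $F$-tower} if the sets $T^{\mi}U$, $\mi\in F$, are pairwise disjoint. The following form of Rokhlin's lemma is well known, and \cite[Theorem 3.1]{GJ} is much stronger. We include a proof, whose first paragraph is the standard construction of \cite[Section 4]{KST}.

\begin{lem}\label{lem:rokhlin}
For every $m\in\NN$ and $\eta>0$ there is a base $U$ of an $F_m$-tower such that $\mu(T^{F_m}U)>1-\eta$ for every $\mu$.
\end{lem}

\begin{proof}
Let $L>m$ be an integer and put $G=F_{2L}\setminus\{\vec0\}$. Call $A\subset Y$ \emph{sparse} if $A\cap T^GA=\emptyset$. The sets $P\setminus T^GP$, for $P\in\bigcup_k\PP_k$, are sparse, and by freeness they cover $Y$. List them as $A_1,A_2,\ldots$, and put $M_0=\emptyset$ and $M_t=M_{t-1}\cup(A_t\setminus T^GM_{t-1})$. Then $M=\bigcup_tM_t$ is a sparse Borel set with $T^{F_{2L}}M=Y$. Sparseness gives $\mu(M)\le1/|F_L|$.

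Let $a(y)$ be the lexicographically first $\mi\in F_{2L}$ with $y\in T^{\mi}M$, and define
$$
U=\{z: a(z)\in(2m+1)\ZD\text{ and }a(T^{\mv}z)=a(z)+\mv\text{ for all }\mv\in F_m\}.
$$
For $\mv\in F_m$ we have $a\equiv\mv\pmod{2m+1}$ on $T^{\mv}U$, so $U$ is the base of an $F_m$-tower.

Let $E=T^{F_{2L+2m}\setminus F_{2L-2m}}M$ and suppose that $y\notin E$. For $\mv\in F_{2m}$, the set over which we minimize to find $a(T^{\mv}y)$ is the translate by $\mv$ of the set used for $a(y)$. Hence $a(T^{\mv}y)=a(y)+\mv$. Taking $\mv\in F_m$ congruent to $a(y)$ modulo $2m+1$, we get $T^{-\mv}y\in U$. So $T^{F_m}U\supset Y\setminus E$. Finally, $\mu(E)\le|F_{2L+2m}\setminus F_{2L-2m}|/|F_L|$, which is less than $\eta$ if $L$ is large.
\end{proof}

\section{Coding along Rokhlin towers}\label{sec:coding}

In this section $n_1<n_2<\cdots$ are integers, and $Z_j$ is the base of an $F_{n_j}$-tower, such that
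\begin{equation}\label{eq:exhaust}
\lim_{j\to\infty}\mu(T^{F_{n_j}}Z_j)=1\quad\text{for every }\mu.
\end{equation}
We also fix an alphabet $\A$ with $b+1$ letters, where $b\ge2$. Our aim is a generator theorem relative to the towers.

\begin{prop}\label{prop:coding}
Suppose that $\inf_\mu\mu(Z_1)\log b>h(\Y)$. Then there are a Borel function $f:Z_1\to\A$, an invariant Borel function $\sigma:Y\to\{0,1\}^{\NN}$ and a full invariant Borel set $Y_1$, on which $y$ is determined by $\sigma(y)$, its $f$-name and its $Z_j$-names, $j\in\NN$.
\end{prop}

We first describe $y$ by positive integers placed along its orbit, and then write these integers into $Z_1$. For a Borel function $u:B\to\NN$ on a Borel set $B\subset Y$, define
$$
\cost_\mu(u)=\int_B\log(b^2u)\,d\mu .
$$

\subsection{Describing one partition given the previous one}

For $k\ge1$, a \emph{$k$-code} is a triple $(j,\mv,\phi)$ of the following kind. Here $j\in\NN$, $\mv\in F:=F_{n_j}$, and $\phi:\PP_k^F\to\NN$ is injective on the atoms lying in any one atom of $\PP_{k-1}^F$. There are countably many $k$-codes. Number the atoms of $\PP_k$ from $1$ to $|\PP_k|$, and associate with the code the partial function
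$$
u(y)=\begin{cases}
\phi(\PP_k^F(y))&\text{if }y\in T^{\mv}Z_j,\\
\text{the number of }\PP_k(y)&\text{if }y\in R:=Y\setminus T^{\mv+F}Z_j.
\end{cases}
$$
For a given code, the $Z_j$-name determines the name with respect to the domain of $u$. Moreover,
\begin{equation}\label{eq:decode}
\text{the $Z_j$-name, the $u$-name and the $\PP_{k-1}$-name determine the $\PP_k$-name.}
\end{equation}
Indeed, a point of $R$ displays its atom of $\PP_k$. Any other point lies in $T^Fz$ for some $z\in T^{\mv}Z_j$, and $u(z)$ together with $\PP_{k-1}^F(z)$ gives $\PP_k^F(z)$.

The next lemma takes the place of the Shannon--McMillan theorem. The shift $\mv$ lets us choose a level of the tower that is no worse than average.

\begin{lem}\label{lem:code}
For every $\mu$, $k\ge1$ and $\epsilon>0$ there is a $k$-code whose function $u$ satisfies
$$
\cost_\mu(u)<h_\mu(\PP_k)-h_\mu(\PP_{k-1})+\epsilon .
$$
\end{lem}

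\begin{proof}
Fix $j$ and put $F=F_{n_j}$. Inside each atom $Q$ of $\PP_{k-1}^F$, list the atoms $P$ of $\PP_k^F$ in order of non-increasing measure, and let $\phi(P)$ be the position of $P$ in its list. Then $\phi(P)\mu(P)\le\mu(Q)$, so
$$
\int_Y\log\phi(\PP_k^F(y))\,d\mu(y)\le H_\mu(\PP_k^F)-H_\mu(\PP_{k-1}^F).
$$
The integrand is non-negative and the sets $T^{\mv}Z_j$, $\mv\in F$, are disjoint. So one of them carries at most a fraction $1/|F|$ of the integral. For this $\mv$, the code $(j,\mv,\phi)$ has
$$
\cost_\mu(u)\le\frac{H_\mu(\PP_k^F)-H_\mu(\PP_{k-1}^F)}{|F|}+\frac{2\log b}{|F|}+\bigl(1-\mu(T^FZ_j)\bigr)\log(b^2|\PP_k|).
$$
By \eqref{eq:exhaust}, the right side tends to $h_\mu(\PP_k)-h_\mu(\PP_{k-1})$ as $j\to\infty$.
\end{proof}

\subsection{Storing the descriptions}

If there is enough room on average, then countably many integer-valued functions can be stored in one labelling. The procedure does not refer to the measure.

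\begin{lem}\label{lem:storage}
Let $Z,B_1,B_2,\ldots$ be Borel sets, and let $u_k:B_k\to\NN$ be Borel functions with
$$
\sum_{k}\cost_\mu(u_k)<\mu(Z)\log b\quad\text{for every }\mu .
$$
Then there are a Borel function $f:Z\to\A$ and a full invariant Borel set $Y_1$, on which the $f$-name and the $B_k$-names, $k\in\NN$, determine all the $u_k$-names.
\end{lem}

\begin{proof}
Identify $\A$ with $\{0,\ldots,b-1,\#\}$. For $y\in B_k$, let the word $\omega_k(y)$ be the base $b$ expansion of $u_k(y)$ followed by $\#$. Its length $|\omega_k(y)|$ is at most $2+\log_bu_k(y)$, so
$$
\sum_k\int_{B_k}|\omega_k|\,d\mu<\mu(Z).
$$

Enumerate $\NN\times\ZD$ as $(k_t,\mi_t)_{t\ge1}$. Initially all points of $Z$ are \emph{vacant}. At step $t$, let $V_t$ be the set of $y\in B_{k_t}$ such that $\omega_{k_t}(y)$ has not yet been copied in full and $T^{\mi_t}y$ is a vacant point of $Z$. For each $y\in V_t$, copy the next letter of $\omega_{k_t}(y)$ to $T^{\mi_t}y$. That is, make this letter the value of $f$ there, and declare that point no longer vacant. There are no conflicts, because $T^{\mi_t}$ is injective. Let $Z'$ be the set of points that stay vacant forever, and put $f=0$ on $Z'$. All these sets and functions are Borel.

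Each letter is copied at most once, so
$$
\mu(Z\setminus Z')=\sum_t\mu(V_t)\le\sum_k\int_{B_k}|\omega_k|\,d\mu<\mu(Z).
$$
By \eqref{eq:saturation}, $Y_1=T^{\ZD}Z'$ is full. If $y\in Y_1\cap B_k$, then $T^{\mi}y\in Z'$ for some $\mi$. This point stayed vacant at the step $(k,\mi)$, so $\omega_k(y)$ had already been copied in full.

To decode, observe that $y\in V_t$ exactly when
\begin{itemize}
\item $y\in B_{k_t}$ and $T^{\mi_t}y\in Z\setminus\bigcup_{s<t}T^{\mi_s}V_s$, and
\item there is no $s<t$ with $k_s=k_t$, $y\in V_s$ and $f(T^{\mi_s}y)=\#$.
\end{itemize}
By induction on $t$, the $f$-name and the $B_k$-names determine every $V_t$-name. For $y\in Y_1\cap B_k$, the word $\omega_k(y)$ is now read off as the sequence of letters $f(T^{\mi_t}y)$, where $t$ increases through the steps with $k_t=k$ and $y\in V_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coding}]
Choose $\theta>0$ with $h(\Y)+\theta<\inf_\mu\mu(Z_1)\log b$. For each $k$, enumerate the $k$-codes. Let $\kappa_k(y)$ be the index of the first one that satisfies Lemma \ref{lem:code} for $\mu=\mu_y$ and $\epsilon=2^{-k}\theta$. For a fixed code, both sides of the inequality in that lemma are Borel functions of $y$. So $\kappa_k$ is Borel, and it is invariant. Record these indices in the binary sequence
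$$
\sigma(y)=0^{\kappa_1(y)}\,1\,0^{\kappa_2(y)}\,1\cdots .
$$

On the invariant set $\{\kappa_k=m\}$, let $u_k$ be the partial function associated with the $m$th $k$-code. This defines a Borel function $u_k$ on a Borel set $B_k$. Since $\mu_y=\mu$ for $\mu$-almost every $y$,
$$
\sum_k\cost_\mu(u_k)\le\sum_k\bigl(h_\mu(\PP_k)-h_\mu(\PP_{k-1})+2^{-k}\theta\bigr)\le h(\Y)+\theta<\mu(Z_1)\log b .
$$
Let $f$ and $Y_1$ be given by Lemma \ref{lem:storage} with $Z=Z_1$.

Suppose that $y,y'\in Y_1$ have the same value of $\sigma$, the same $f$-name and the same $Z_j$-names. Their orbits use the same codes, so they have the same $B_k$-names. By Lemma \ref{lem:storage} they have the same $u_k$-names. By \eqref{eq:decode} and induction on $k$, starting from the trivial partition $\PP_0$, they have the same $\PP_k$-names. Thus $y=y'$.
\end{proof}

\section{Flexible marker sequences}\label{sec:flexible}

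We turn to the target $(X,S)$, with metric $d_X$. For finite $F\subset\ZD$ put $d_X^F(x,x')=\max_{\mi\in F}d_X(S^{\mi}x,S^{\mi}x')$. Let $(\epsilon_n)$ and $(\delta_n)$ be sequences in $(0,1)$ tending to $0$, and let $\C=(C_n)_{n=1}^\infty$ be a sequence of finite subsets of $X$. For $K\subset\ZD$, a point $x\in X$ \emph{shadows} $W\in C_k^K$ if
$$
d_X^{F_k}(S^{\mi}x,W_{\mi})<\epsilon_k/4\quad\text{for all }\mi\in K.
$$

\begin{defn}\label{def:flexible}
We call $\C$ a \emph{flexible marker sequence} if the following conditions hold.
\begin{enumerate}
\item[(F1)] Distinct points of $C_n$ are at $d_X^{F_n}$-distance greater than $\epsilon_n$.
\item[(F2)] For each $k$ and all sufficiently large $n$, if $K\subset(1-\delta_n)F_n$ is $(1+\delta_k)F_k$-spaced, then every $W\in C_k^K$ is shadowed by a point of $C_n$.
\item[(F3)] There is $\epsilon_\star>0$ such that, for all $x\in X$ and $n\in\NN$, the set $\{\mi: d_X^{F_n}(S^{\mi}x,C_n)<\epsilon_\star\}$ is $(1-\delta_n)F_n$-spaced.
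\end{enumerate}
Its entropy is $h(\C)=\limsup_{n\to\infty}\frac{1}{|F_n|}\log|C_n|$.
\end{defn}

\begin{remark}
The definition in \cite[Section 5.1]{CM} asks for slightly more. It assumes that $n\delta_n\to\infty$, and imposes (F2) whenever $k\ll n$, an explicit relation which for fixed $k$ holds for all large $n$. It imposes (F3) on all elements of $X^{\ZD}$, orbits included. The entropy there is the limit of the same sequence. So a flexible marker sequence in the sense of \cite{CM} satisfies Definition \ref{def:flexible}, with the same entropy.
\end{remark}

By (F1), a point shadows at most one element of $C_k^K$ when $K$ is given. It need not reveal $K$ itself, since (F2) gives no control over the gaps. The remedy, as in \cite{CM}, is to write $K$ into a small central box. We write one extra bit there as well. For $0<\gamma<1/2$ let
$$
D(n,\gamma)=\{\mi\in\ZD:\gamma n\le\|\mi\|\le(1-\gamma)n\}.
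$$

\begin{lem}\label{lem:injective}
Let $0<\gamma<1/2$, and suppose that $|C_k|^{(\gamma/20)^d}\ge4|F_k|$. For every sufficiently large $n$ there is an injective map $\Ext$ from
$$
\{(K,W,s): K\subset D(n,\gamma)\text{ is }(1+\delta_k)F_k\text{-spaced},\ W\in C_k^K,\ s\in\{0,1\}\}
$$
to $C_n$, such that $\Ext(K,W,s)$ shadows $W$.
\end{lem}

\begin{proof}
Take $n$ so large that (F2) applies, $\delta_n\le\gamma$ and $\gamma n\ge10k$. Let $\Lambda=5k\ZD\cap F_{\gamma n/2}$, so that $|\Lambda|\ge(\gamma n/10k)^d$. For each $K$ as in the statement, $K$ and $\Lambda$ are disjoint, and $K\cup\Lambda$ is a $(1+\delta_k)F_k$-spaced subset of $(1-\delta_n)F_n$.

The box $F_n$ is covered by $N\le(2n/k)^d$ translates of $F_k$, and each of them contains at most one point of $K$. Hence the number of pairs $(K,s)$ is at most
$$
2(|F_k|+1)^N\le(4|F_k|)^{(2n/k)^d}\le|C_k|^{(\gamma n/10k)^d}\le|C_k^\Lambda| .
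$$
Fix an injection $(K,s)\mapsto W^{K,s}\in C_k^\Lambda$. By (F2), we can choose $\Ext(K,W,s)\in C_n$ shadowing both $W$ and $W^{K,s}$. By (F1), this point determines $W^{K,s}$, and hence $K$ and $s$. Once $K$ is known, (F1) shows that it determines $W$ too.
\end{proof}

\section{Almost Borel universality}\label{sec:universality}

\subsection{The main proposition and the proof of Theorem \ref{thm:main}}

The next proposition says that the target can carry exactly the kind of data that Proposition \ref{prop:coding} produces.

\begin{prop}\label{prop:shadowing}
Let $\C$ be a flexible marker sequence for $(X,S)$, and let $0\le h<h(\C)$. There are integers $n_1<n_2<\cdots$ and bases $Z_j$ of $F_{n_j}$-towers in $Y$ with the following properties.
\begin{enumerate}[(a)]
\item The towers satisfy \eqref{eq:exhaust}, $|C_{n_1}|\ge3$, and $\inf_\mu\mu(Z_1)\log(|C_{n_1}|-1)>h$.
\item Let $Y_0=T^{\ZD}Z_1$. For every Borel $f:Z_1\to C_{n_1}$ and every invariant Borel $\sigma:Y\to\{0,1\}^{\NN}$, there is an equivariant Borel map $\rho:Y_0\to X$ such that $\rho(y)$ determines $\sigma(y)$, the $f$-name of $y$ and all the $Z_j$-names of $y$.
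\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:shadowing}]
Take the towers given by Proposition \ref{prop:shadowing} for $h=h(\Y)$. By (a), Proposition \ref{prop:coding} applies with $\A=C_{n_1}$, and yields $f$, $\sigma$ and $Y_1$. The map $\rho$ that (b) provides for this $f$ and $\sigma$ is then injective on the invariant Borel set $Y_0\cap Y_1$. This set is full, because $Y_1$ is full and so is $Y_0$, by (a) and \eqref{eq:saturation}.
\end{proof}

\subsection{Completing the proof}

We now prove Proposition \ref{prop:shadowing}.

\begin{proof}
\emph{Step 1: The scales.} Choose $h'\in(h,h(\C))$ and $\eta\in(0,1)$ with $(1-\eta)h'>h$. Choose $\gamma_j\in(0,1/4)$ so small that
$$
\frac{(1-2\gamma_j)^d-(2\gamma_j)^d}{(1+\gamma_j)^d}>1-2^{-j}\eta .
$$
Infinitely many $n$ satisfy $|C_n|-1>e^{h'|F_n|}$. Select $n_1,n_2,\ldots$ successively among them, each large enough for the following to hold, where $D_j=D(n_j,\gamma_j)$ and $D_j'=D(n_j,2\gamma_j)$.
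\begin{enumerate}[(i)]
\item $\delta_{n_j}\le\gamma_j/2$ and $|D'_j|>(1-2^{-j}\eta)\,|(1+\gamma_j)F_{n_j}|$.
\item $|C_{n_j}|^{(\gamma_{j+1}/20)^d}\ge4|F_{n_j}|$.
\item For $j\ge2$, we have $\epsilon_{n_j}\le\epsilon_{n_{j-1}}/2$ and $4n_{j-1}\le\gamma_jn_j$, and Lemma \ref{lem:injective} provides a map $\Ext_j$ for $(\gamma,k,n)=(\gamma_j,n_{j-1},n_j)$.
\end{enumerate}
Condition (ii) can be met because $|C_n|$ grows exponentially in $|F_n|$ along the permitted values of $n$. It is the hypothesis of Lemma \ref{lem:injective} at the next stage.

\smallskip
\emph{Step 2: Nested towers.} By Lemma \ref{lem:rokhlin} and (i), there is a base $U_j$ of a $(1+\gamma_j)F_{n_j}$-tower with
$$
\mu(T^{D'_j}U_j)>1-2^{-j}\eta\quad\text{for every }\mu .
$$
Call $z_{j+1}\in U_{j+1}$ the \emph{parent} of $z_j\in U_j$ if $z_j\in T^{D_{j+1}}z_{j+1}$. There is at most one parent, and it is a Borel function of $z_j$. Let $Z_j$ be the Borel set of $z_j\in U_j$ that have an infinite line of successive parents $z_{j+1},z_{j+2},\ldots$. We call $z_t$, $t\ge j$, the \emph{ancestor of level $t$} of $z_j$. It belongs to $Z_t$.

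Suppose that $y\in\bigcap_{t\ge j}T^{D'_t}U_t$, and write $y=T^{\mv_t}z_t$ with $\mv_t\in D_t'$ and $z_t\in U_t$. Since $\|\mv_t\|\le n_t\le\gamma_{t+1}n_{t+1}$, we have $\mv_{t+1}-\mv_t\in D_{t+1}$. So $z_{t+1}$ is the parent of $z_t$ for every $t\ge j$, and $z_j\in Z_j$. Therefore
$$
\mu(T^{F_{n_j}}Z_j)\ge1-\sum_{t\ge j}2^{-t}\eta=1-2^{1-j}\eta .
$$
This gives \eqref{eq:exhaust} and $\mu(Z_1)\ge(1-\eta)/|F_{n_1}|$. As $\log(|C_{n_1}|-1)>h'|F_{n_1}|>0$ and $(1-\eta)h'>h$, part (a) follows.

The \emph{tile} of $z\in Z_j$ is $T^{F_{n_j}}z$, and its \emph{core} is $T^{(1-\delta_{n_j})F_{n_j}}z$. By (i) and (iii),
$$
F_{2n_j}+D_{j+1}\subset(1-\delta_{n_{j+1}})F_{n_{j+1}} .
$$
So if $y$ lies in the tile of $z\in Z_j$, then all of $T^{F_{n_j}}y$ lies in the core of the parent of $z$. Iterating this, we obtain:
\begin{equation}\label{eq:cores}
\text{for $z\in Z_t$, the cores of the ancestors of $z$ increase and exhaust the orbit of $z$.}
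\end{equation}

\smallskip
\emph{Step 3: The map $\rho$.} Let $f$ and $\sigma=(\sigma_1,\sigma_2,\ldots)$ be given. We define Borel labellings $c_j:Z_j\to C_{n_j}$, starting with $c_1=f$. For $j\ge2$ and $z\in Z_j$, put
$$
K_z=\{\mw\in D_j:T^{\mw}z\in Z_{j-1}\},\qquad
W_z=\bigl(c_{j-1}(T^{\mw}z)\bigr)_{\mw\in K_z},\qquad
c_j(z)=\Ext_j\bigl(K_z,W_z,\sigma_{j-1}(z)\bigr).
$$
The set $K_z$ has the required spacing because $Z_{j-1}\subset U_{j-1}$ and $\delta_{n_{j-1}}\le\gamma_{j-1}$. Define $\rho_j$ on the tiles of level $j$ by
$$
\rho_j(T^{\mv}z)=S^{\mv}c_j(z)\qquad(z\in Z_j,\ \mv\in F_{n_j}).
$$
The label of a parent shadows the labels of all its children. Hence $d_X(\rho_j(y),\rho_{j+1}(y))<\epsilon_{n_j}/4$ wherever $\rho_j$ is defined. By \eqref{eq:cores}, each $y\in Y_0$ lies in a tile of level $j$ for all large $j$. By (iii), the limit $\rho(y)=\lim_j\rho_j(y)$ exists, and it is within $\epsilon_{n_j}/2$ of $\rho_j(y)$ whenever the latter is defined.

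The map $\rho:Y_0\to X$ is Borel. By \eqref{eq:cores}, $y$ and $T^{\mi}y$ lie in a common tile of level $j$ for all large $j$, and then $\rho_j(T^{\mi}y)=S^{\mi}\rho_j(y)$. So $\rho$ is equivariant, and consequently
\begin{equation}\label{eq:close}
d_X^{F_{n_j}}(\rho(z),c_j(z))\le\epsilon_{n_j}/2\qquad(z\in Z_j\cap Y_0).
\end{equation}

\smallskip
\emph{Step 4: Reading the labels.} Let $y,y'\in Y_0$ have the same image $x=\rho(y)=\rho(y')$. We claim that if $y\in Z_t$, then $y'\in Z_t$ and $c_t(y')=c_t(y)$.

By \eqref{eq:cores} we can take $j>t$, with $\epsilon_{n_j}<\epsilon_\star$, such that $y$ lies in the core of its ancestor $z\in Z_j$ and $y'$ lies in the core of some $z'\in Z_j$. Write $y=T^{\mv}z$ and $y'=T^{\mv'}z'$, where $\mv,\mv'\in(1-\delta_{n_j})F_{n_j}$. By \eqref{eq:close}, both $S^{-\mv}x=\rho(z)$ and $S^{-\mv'}x=\rho(z')$ are at $d_X^{F_{n_j}}$-distance less than $\epsilon_\star$ from $C_{n_j}$. The translates of $(1-\delta_{n_j})F_{n_j}$ by $-\mv$ and $-\mv'$ both contain $\vec0$, so (F3) forces $\mv=\mv'$. Thus $\rho(z)=\rho(z')$, and \eqref{eq:close} and (F1) give $c_j(z)=c_j(z')$.

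Since $\Ext_j$ is injective, $K_z=K_{z'}$ and $W_z=W_{z'}$. The ancestor of $y$ of level $j-1$ is $T^{\mw}z$ for some $\mw\in K_z$. So $T^{\mw}z'$ also lies in $Z_{j-1}$, and has the same label as $T^{\mw}z$. We repeat this descent down to level $t$, where we reach the points $T^{\mv}z=y$ and $T^{\mv}z'=y'$. This proves the claim.

Apply the claim to each pair $T^{\mi}y,T^{\mi}y'$, in both orders. It shows that $y$ and $y'$ have the same $c_t$-name for every $t$. In particular, they have the same $Z_t$-names and the same $f$-name. Finally, the orbit of $y$ meets $Z_{t+1}$, and any value of $c_{t+1}$ on it determines $\sigma_t(y)$, because $\Ext_{t+1}$ is injective. Hence $\sigma(y)=\sigma(y')$, which proves (b).
\end{proof}

\section{Further comments and a question}\label{sec:comments}

\begin{enumerate}
\item Orbits are discarded at two places only. We drop those that miss $Z_1$, and those on which the procedure of Lemma \ref{lem:storage} leaves no vacant point.
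\item The paper \cite{CM} also contains complements to Theorem \ref{thm:main}, concerning measures of full support and sources of infinite entropy. These are separate statements, and we have not treated them.
\item The marker condition (F3) is used once, to obtain $\mv=\mv'$ in Step 4. Does Theorem \ref{thm:main} hold under (F1) and (F2) alone? A related remark on subshifts appears in \cite[Section 9]{CM}.
\end{enumerate}

\end{document}
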